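\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{A short proof of the vanishing theorem for residual Eisenstein cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

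\begin{abstract}
Mundy has shown that certain residual representations of a semisimple group have cohomology only in the two degrees adjacent to the middle one, and that the lower classes survive in automorphic cohomology while the upper ones do not. We give a short proof of the whole theorem. One comparison of weights, followed by Cartan's homotopy formula, determines the relative Lie algebra complex of the induced representation for every value of the inducing parameter. All three assertions are read off from this complex. The proof does not use cohomological induction, the classification of unitary representations with cohomology, or the Franke filtration.
\end{abstract}

\section*{Introduction}

Fix a connected semisimple algebraic group $\mc{G}$ over $\Q$. For a certain family of residual representations of $\mc{G}(\A)$, Mundy \cite{mundy} determined which of their cohomology classes remain nonzero in the automorphic cohomology of $\mc{G}$. Our purpose is to derive his theorem, under the same hypotheses, from a direct calculation with cochains. We first set up the statement.

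Write $\mf{g}$ for the complexified Lie algebra of $\mc{G}$. Let $K$ be the identity component of a maximal compact subgroup $K_\infty\subset\mc{G}(\R)$, and put $d=\frac12\dim\mc{G}(\R)/K$. Take an irreducible finite dimensional representation $E$ of $\mc{G}(\C)$, with annihilator $J_E$ in the center of $U(\mf{g})$. Denote by $\mc{A}_E$ the space of automorphic forms on $\mc{G}(\A)$ killed by some power of $J_E$. For a $(\mf{g},K)$-module $V$ we abbreviate
\[H^q(V)=H^q(\mf{g},K;V\otimes E^\vee).\]
The \textit{automorphic cohomology} of $\mc{G}$ is then $H^*(\mc{A}_E)$.

Next take a maximal parabolic $\Q$-subgroup $\mc{P}=\mc{M}\mc{N}$ and a unitary cuspidal automorphic representation $\pi$ of $\mc{M}(\A)$. Let
\[I(s)=\Ind_{\mc{P}(\A)}^{\mc{G}(\A)}(\pi,s),\qquad I_\infty(s)=\Ind_{\mc{P}(\R)}^{\mc{G}(\R)}(\pi_\infty,s)\]
be the representations whose sections transform on the left by $\pi\otimes\delta_{\mc{P}}^{s+1/2}$, where $\delta_{\mc{P}}$ is the modulus character. Let $A$ be the identity component of the $\R$-split center of $\mc{M}(\R)$. The hypotheses are these.
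\begin{enumerate}[label=(A.\arabic*),leftmargin=4em]
\item The parabolic subgroup $\mc{P}(\R)\subset\mc{G}(\R)$ is maximal, so $\dim A=1$.
\item Each of $\mc{G}(\R)$ and $\mc{M}(\R)$ admits discrete series.
\item The group $A$ acts trivially on $\pi$.
\item The component $\pi_\infty$ belongs to the discrete series.
\item The modules $I_\infty(s_0)$ and $E$ have the same infinitesimal character.
\end{enumerate}
The number $s_0$ is defined as follows. Extend the complexified Lie algebra $\mf{a}$ of $A$ to a Cartan subalgebra of $\mf{g}$. Exactly one root $\alpha$ in $\mc{N}$ vanishes on the orthogonal complement of $\mf{a}$ (see Section \ref{secgroups}). If $\rho_P$ is half the sum of the roots in $\mc{N}$, then $s_0>0$ is given by $\frac12\alpha=2s_0\rho_P$.

Let $\mc{L}\cong\mc{L}_f\otimes\mc{L}_\infty$ be the representation spanned by the residues at $s_0$ of the Eisenstein series built from $I(s)$. The following is the main theorem of \cite{mundy}.

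\begin{introthm}
\label{thmmain}
Suppose that (A.1)--(A.5) hold, that
\begin{enumerate}[label=(\roman*)]
\item the Eisenstein series of some flat section of $I(s)$ has a pole at $s_0$, and that
\item $H^*(\mc{L})\ne0$.
\end{enumerate}
Then:
\begin{enumerate}[label=(\alph*)]
\item $H^q(\mc{L}_\infty)=0$ for $q\ne d\pm1$, while $H^{d-1}(\mc{L}_\infty)$ and $H^{d+1}(\mc{L}_\infty)$ have the same finite dimension $m>0$.
\item The map $H^{d-1}(\mc{L})\to H^{d-1}(\mc{A}_E)$ induced by $\mc{L}\subset\mc{A}_E$ is injective.
\item The map $H^{d+1}(\mc{L})\to H^{d+1}(\mc{A}_E)$ is zero. In fact, every $(d+1)$-cochain of $\mc{L}$ has a primitive whose values are Eisenstein series regular at $s_0$.
\end{enumerate}
\end{introthm}

The proof rests on one local statement, Theorem \ref{thmcomplex} below. It says that the entire cochain complex of $I_\infty(s)\otimes E^\vee$ is
\[0\longrightarrow C^{d-1}\xrightarrow{\ (s+s_0)\eps\ }C^d\xrightarrow{\ (s-s_0)\eps\ }C^{d+1}\longrightarrow0,\]
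where neither the spaces $C^q$ nor the exterior multiplication $\eps$ depend on $s$. The factor $s+s_0$, together with the Hodge star, gives (a). The absence of cochains in degree $d-2$ gives (b). The factor $s-s_0$ cancels the pole of the Eisenstein series, and this gives (c).

The only substantial input at the archimedean place is the classical lower bound on the $K$-types of a discrete series representation. Globally, we need the simplicity of the pole and the formula for the constant term. Disconnected groups $\mc{G}(\R)$ require no separate treatment.

\subsection*{Previous results}

There are two proofs of (c) in \cite{mundy}. Both, like the proofs of (a) and (b) there, begin by identifying $\mc{L}_\infty$ through the Vogan--Zuckerman classification \cite{VZ} and by finding the composition series of $I_\infty(\pm s_0)$ through cohomological induction. Both also use Grbac's description \cite{grbac} of the Franke filtration. The shorter proof then adapts an argument of Rohlfs and Speh for $SO(n,1)$ \cite{RS87}. The longer one produces a regular Eisenstein primitive after computing the order of vanishing of an intertwining operator. We obtain such a primitive without these local results, which we do not reprove.

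As noted in \cite{mundy}, part (b) for connected $\mc{G}(\R)$ also follows from the theorem of Rohlfs and Speh \cite{RS11} on residual classes of lowest degree. Related nonvanishing theorems are due to Grobner \cite{grobner13,grobner26}.

Several of our devices are borrowed. Differentiating a family of Eisenstein forms, so that a linear factor in $s$ appears, goes back to Harder \cite{harder} and Schwermer \cite{schwermer}, as does detecting classes by their constant terms. Playing such a factor against a pole is also the mechanism behind the arguments of \cite{RS87} and \cite{mundy}. Our comparison of weights is modeled on the computation of the cohomology of discrete series in \cite[II.5]{BW}, and the passage to the parabolic subalgebra comes from \cite[Chapter III]{BW}. What we add is that these devices determine the whole complex of $I_\infty(s)$, and that this complex suffices for all of Theorem \ref{thmmain}.

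\subsection*{Notation and conventions}

Calligraphic letters $\mc{G},\mc{P},\mc{M},\mc{N}$ denote groups over $\Q$, Roman letters their real points, and fraktur letters complexified Lie algebras. The parabolic subgroup opposite to $\mc{P}$ is $\ol{\mc{P}}=\mc{M}\ol{\mc{N}}$. As usual, the maximal compact subgroup of $\mc{G}(\A)$ is in good position \cite[I.1.4]{MW}, and $M$ is stable under the Cartan involution. We induce from smooth vectors and then take $K_\infty$-finite vectors. Flat sections, meaning those whose restriction to the maximal compact subgroup is independent of $s$, identify the underlying spaces of the induced representations for all $s$.

For a $(\mf{g},K)$-module $V$, the groups $H^q(V)$ are the cohomology of
\[C^q(V)=\Hom_K\bigl(\ext^q(\mf{g}/\mf{k})\otimes E,\,V\bigr),\]
whose differential we call $D$. The functor $C^q$ is exact and commutes with direct sums. The Killing form gives $\mf{g}/\mf{k}$ a $K$-invariant metric, and $K$ preserves an orientation because it is connected. Precomposition with the Hodge star is therefore an isomorphism
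\[*:C^q(V)\to C^{2d-q}(V),\]
and it commutes with all maps induced by homomorphisms $V\to V'$.

\section{The $SL_2$ case}

This section is only an illustration. Take $\mc{G}=SL_2$ with $\pi$ and $E$ trivial, so that $s_0=\frac12$ and $d=1$, and view cochains as differential forms on the upper half plane. The complex of $I_\infty(s)$ is spanned by $y^{s+1/2}$ times the forms $1$, $\frac{dy}{y}$, $\frac{dx}{y}$, $\frac{dy\wedge dx}{y^2}$, and
\[D\bigl(y^{s+1/2}\bigr)=(s+\tfrac12)\,y^{s+1/2}\,\frac{dy}{y},\qquad
D\Bigl(y^{s+1/2}\,\frac{dx}{y}\Bigr)=(s-\tfrac12)\,y^{s+1/2}\,\frac{dy\wedge dx}{y^2}.\]
Form Eisenstein series for $SL_2(\Z)$ from both identities. The series of $y^{s+1/2}$ has a nonzero constant as its residue at $s=\frac12$. By the first identity, the series of $y^{s+1/2}\frac{dy}{y}$ therefore has no pole there. Applying the Hodge star, neither does the series of $y^{s+1/2}\frac{dx}{y}$. By the second identity, the value of this last series at $s=\frac12$ is a primitive of a nonzero multiple of the volume form. The general proof of (c) takes the same steps.

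\section{Results at the archimedean place}

Throughout this section we assume (A.1)--(A.5).

\subsection{Setup: Groups and roots}
\label{secgroups}

Write $M=M_0\times A$ for the Langlands decomposition and $\mf{m}_0=\mf{k}_M\oplus\mf{p}_M$ for the Cartan decomposition. Put $K_M=K\cap M=K\cap P$. Since $P$ meets every component of $G$, we have $G=PK$, and likewise $G=\ol{P}K$.

By (A.2), $\mf{m}_0$ has a Cartan subalgebra $\mf{t}$ coming from a maximal torus of $K_M^\circ$. Set $\mf{h}=\mf{t}\oplus\mf{a}$. A Cartan subalgebra stable under the Cartan involution has a real root unless it is maximally compact \cite[Proposition 6.70]{knapp02}. As $G$ has a compact Cartan subgroup, $\mf{h}$ is not maximally compact, so some root vanishes on $\mf{t}$. Since $\dim\mf{a}=1$, this root is unique up to sign, and $\alpha$ is the choice that occurs in $\mf{n}$.

The reflection $r_\alpha$ is $+1$ on $\mf{t}$ and $-1$ on $\mf{a}$. Hence $-r_\alpha$ permutes the roots in $\mf{n}$, and so $\rho_P$ vanishes on $\mf{t}$. Normalize $H\in\mf{a}$ by
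\[2\rho_P(H)=1,\qquad\textrm{so that}\qquad\alpha(H)=2s_0.\]

Let $\mf{q}$ be the Lie algebra of $P$, and put $W=\mf{p}_M\oplus\mf{n}$. This is a sum of root spaces, stable under $K_M$. We have isomorphisms of $K_M$-modules
\[\mf{g}/\mf{k}\cong\mf{q}/\mf{k}_M\cong\C H\oplus W.\]
In particular $\dim W=2d-1$. Root spaces are orthogonal to $H$, so $W$ is the orthogonal complement of $H$ in $\mf{g}/\mf{k}$.

\subsection{Discrete series and weights}

The restriction of $\pi_\infty$ to $M_0^\circ$ is a finite sum of discrete series representations. Let $\sigma$ be one of them. We use the following form of the theorem of Harish-Chandra and Schmid \cite[Theorems 9.20 and 12.21]{knapp86}. It is stated there for semisimple groups; the compact central torus of $M_0^\circ$ just acts by a character.

\begin{quote}
The infinitesimal character of $\sigma$ is represented by a regular weight $\lambda$ of $\mf{t}$, its Harish-Chandra parameter, with the following property. Call a root $\beta$ of $\mf{m}_0$ positive if $\langle\lambda,\beta\rangle>0$, and let $\rho_c$ and $\rho_n$ be the half sums of the positive compact and noncompact roots. Then the highest weight of every $K_M^\circ$-type of $\sigma$ is
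\[\mu=\lambda+\rho_n-\rho_c\]
plus a (possibly empty) sum of positive roots.
\end{quote}

Extend weights of $\mf{t}$ by zero on $\mf{a}$. The infinitesimal character of $I_\infty(s)$ is $\lambda+2s\rho_P$ \cite[Proposition 8.22]{knapp86}. So (A.5) says that
\[\Lambda=\lambda+\tfrac12\alpha\]
represents the infinitesimal character of $E$. Since $r_\alpha\Lambda=\lambda-\frac12\alpha$, the same hypothesis holds for $\ol{P}$, with the same $s_0$. \textit{All results of this section therefore apply to $\ol{P}$ as well.}

\begin{lemma}
\label{lemweights}
Let $f:\ext^qW\otimes E\to\pi_\infty$ be a nonzero $K_M$-equivariant map, and let $H$ act on its source in the natural way. Then either
\[q=d-1\ \textrm{ and }\ f\circ H=(\tfrac12-s_0)f,\qquad\textrm{or}\qquad q=d\ \textrm{ and }\ f\circ H=(\tfrac12+s_0)f.\]
\end{lemma}

\begin{proof}
After projecting to the summands of $\pi_\infty$, it is enough to treat a $K_M^\circ$-equivariant map $f$ with values in $\sigma$. Call $\langle\lambda,\nu\rangle$ the \textit{level} of a weight $\nu$. We will show that the largest level in $\ext W\otimes E$ is the smallest level allowed for a highest weight in $\sigma$.

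\textit{Step 1: The roots.} The weight $\Lambda$ is regular and integral. Let $\Delta^+$ be the positive system for which it is dominant, with half sum $\rho$; then $E$ has highest weight $\Lambda-\rho$. Now $\Lambda$ takes a positive integer value on every simple coroot, and $\langle\Lambda,\alpha^\vee\rangle=1$. Hence $\alpha$ is simple, and $r_\alpha$ permutes $\Delta^+\setminus\{\alpha\}$. Since $2\lambda=\Lambda+r_\alpha\Lambda$, every root in $\Delta^+\setminus\{\alpha\}$ has positive level. The root $\alpha$ has level zero.

\textit{Step 2: The vectors of largest level.} As $\Lambda-\rho$ is orthogonal to $\alpha$, the highest weight vector of $E$ is killed by $\mf{g}_{-\alpha}$. Any other weight of $E$ is thus lower by at least one simple root different from $\alpha$, and has strictly smaller level.

The involution $-r_\alpha$ permutes the $2d-1$ roots in $W$ and negates their levels, and only $\alpha$ among them has level zero. So the set $\Phi^+$ of roots of positive level in $W$ has $d-1$ elements. It follows that the weight vectors of largest level in $\ext W\otimes E$ make up exactly two lines. They lie in degrees $d-1$ and $d$, and their respective weights are
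\[\nu=\Lambda-\rho+\sum_{\beta\in\Phi^+}\beta\qquad\textrm{and}\qquad\nu+\alpha.\]
Let $S_+$ and $S_-$ be the sums of the roots in $\mf{n}$ of positive and of negative level. Then
\[\rho=\rho_c+\rho_n+\tfrac12(S_+-S_-+\alpha),\qquad\sum_{\beta\in\Phi^+}\beta=2\rho_n+S_+,\qquad\rho_P=\tfrac12(S_++S_-+\alpha).\]
Substituting, we find that the two weights are
\begin{equation}
\label{eqnweights}
\nu=\mu+\rho_P-\tfrac12\alpha,\qquad\nu+\alpha=\mu+\rho_P+\tfrac12\alpha.
\end{equation}
Both have level $\langle\lambda,\mu\rangle$, and their values on $H$ are $\frac12-s_0$ and $\frac12+s_0$.

\textit{Step 3: Comparison.} Since $H$ commutes with $K_M^\circ$, the space $\ext^qW\otimes E$ is a direct sum of irreducible $K_M^\circ$-modules $U$ on each of which $H$ is a scalar. If $f|_U\ne0$, then $U$ occurs in $\sigma$, so its highest weight has level at least $\langle\lambda,\mu\rangle$. Its highest weight vector then lies on one of the two lines of Step 2. Thus $q$ and the scalar $H|_U$ are as claimed.
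\end{proof}

\begin{example}
Let $\mc{G}=Sp_4$ and $\mc{M}=GL_1\times SL_2$, so that $\mf{n}$ has roots $2e_1$ and $e_1\pm e_2$. Here $d=3$, $\alpha=2e_1$, and $s_0=e_1(H)=\frac14$. For $\lambda=ke_2$ with $k\geq2$, we have $\rho=e_1+2e_2$ and $\Phi^+=\{2e_2,\,e_1+e_2\}$. The two lines have weights $e_1+(k+1)e_2$ and $3e_1+(k+1)e_2$. As \eqref{eqnweights} predicts, $k+1$ is the lowest weight of $\sigma$, and the values on $H$ are $\frac14$ and $\frac34$.
\end{example}

\subsection{$(\mf{g},K)$-cohomology}

The space $C^q=C^q(I_\infty(s))$ does not depend on $s$, but its differential $D_s$ does. Let $\pi_s$ be the $(\mf{q},K_M)$-module $\pi_\infty\otimes\delta_P^{s+1/2}$, on which $H$ acts by $s+\frac12$. Evaluation at the identity is a $(\mf{q},K_M)$-homomorphism $I_\infty(s)\to\pi_s$, so it induces a map of complexes
\begin{equation}
\label{eqnfrob}
C^\bullet\longrightarrow C^\bullet(\mf{q},K_M;\pi_s\otimes E^\vee)=\Hom_{K_M}\bigl(\ext^\bullet(\C H\oplus W)\otimes E,\,\pi_\infty\bigr).
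\end{equation}
Because $G=PK$, this map is bijective by Frobenius reciprocity, and we treat it as an identification.

On the right hand side, let $\iota$ be contraction with $H$, and let $\eps$ be exterior multiplication by the linear form which is $1$ on $H$ and $0$ on $W$. Both operators are defined because $K_M$ fixes $H$ and preserves $W$. Neither depends on $s$.

\begin{theorem}
\label{thmcomplex}
For every $s\in\C$, the complex $(C^\bullet,D_s)$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $C^q=0$ unless $d-1\leq q\leq d+1$.
\item $D_s=(s+s_0)\eps$ on $C^{d-1}$, and $D_s=(s-s_0)\eps$ on $C^d$.
\item $C^d=\eps C^{d-1}\oplus{*}\eps C^{d-1}$, and $C^{d+1}=\eps C^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B^q=\Hom_{K_M}(\ext^qW\otimes E,\pi_\infty)$, regarded as the kernel of $\iota$ in $C^q$. Then $C^q=\eps B^{q-1}\oplus B^q$, and Lemma \ref{lemweights} gives
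\[C^{d-1}=B^{d-1},\qquad C^d=\eps B^{d-1}\oplus B^d,\qquad C^{d+1}=\eps B^d,\]
with nothing in other degrees. The Hodge star interchanges $\ext^dW$ and $H\wedge\ext^{d-1}W$, so ${*}\eps B^{d-1}=B^d$. This proves (a) and (c).

Cartan's homotopy formula for the element $H\in\mf{q}$ reads
\[\iota D_s+D_s\iota=L_H,\qquad\textrm{where}\quad L_Hc=(s+\tfrac12)c-c\circ H.\]
By Lemma \ref{lemweights}, $L_H$ is the scalar $s+s_0$ on $B^{d-1}\oplus\eps B^{d-1}$, and the scalar $s-s_0$ on $B^d\oplus\eps B^d$. These scalars differ and $D_s$ commutes with $L_H$, so each of the two spaces is a subcomplex.

Now let $b$ lie in $B^{d-1}$ or $B^d$. For reasons of degree, $D_s\eps b=0$ and $D_sb=\eps b'$ with $b'$ in the same space as $b$. Applying $\iota$ gives $b'=\iota D_sb=L_Hb$. Since $\eps^2=0$, this proves (b).
\end{proof}

\begin{corollary}
\label{corquotient}
Suppose that a $(\mf{g},K)$-module $V$ is a quotient of a direct sum of copies of $I_\infty(s_0)$, and that it embeds in a direct sum of copies of $\Ind_{\ol{P}}^G(\pi_\infty,-s_0)$. Then $C^q(V)=0$ for $q\ne d\pm1$. Consequently $H^q(V)=C^q(V)$ for all $q$, and $H^{d-1}(V)\cong H^{d+1}(V)$.
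\end{corollary}

\begin{proof}
The space $C^q(V)$ is the sum of the images of $C^q$ under homomorphisms $R:I_\infty(s_0)\to V$. So it vanishes for $|q-d|>1$, and it remains to show that every such $R$ kills $C^d$.

Theorem \ref{thmcomplex} (b), applied to $\ol{P}$ at $s=-s_0$, shows that $D=0$ on $C^{d-1}(V)$. Applied to $P$ at $s=s_0$, it then gives
\[2s_0\,R\eps c=RD_{s_0}c=DRc=0\qquad\textrm{for }c\in C^{d-1}.\]
As $R$ commutes with $*$, it kills ${*}\eps C^{d-1}$ too, and hence all of $C^d$ by Theorem \ref{thmcomplex} (c). The isomorphism between degrees $d-1$ and $d+1$ is $*$.
\end{proof}

\section{Maximal parabolic Eisenstein series}

\subsection{Preliminaries on Eisenstein series}

As a $(\mf{g},K)$-module, $I(s)$ is $I_f\otimes I_\infty(s)$ for a vector space $I_f$ independent of $s$. So Theorem \ref{thmcomplex} holds verbatim for the complex of $I(s)$.

Write $\mc{E}(s)\phi$ for the Eisenstein series of a flat section $\phi$. Wherever it is regular, $\mc{E}(s)$ is a $(\mf{g},K)$-homomorphism from $I(s)$ to automorphic forms. We need two standard facts from Langlands' theory.

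\begin{enumerate}[label=(E.\arabic*),leftmargin=4em]
\item \textit{The pole is at most simple} \cite[IV.1.8--IV.1.11]{MW}. That is, $(s-s_0)\mc{E}(s)\phi$ is holomorphic near $s_0$ as a family of smooth functions, and its value $R\phi$ at $s_0$ is an automorphic form. If $R\phi=0$, then $\mc{E}(s)\phi$ is holomorphic at $s_0$, and its value there is an automorphic form.

\item \textit{The constant terms} \cite[II.1.7, IV.1.9]{MW}. The series $\mc{E}(s)\phi$ is orthogonal to cusp forms. Up to conjugation by $\mc{G}(\Q)$, only two terms occur in its constant terms along proper parabolic subgroups. One is $\phi_s$, along $\mc{P}$. The other, along $\ol{\mc{P}}$, is the meromorphic continuation of
\[g\mapsto\int_{\ol{\mc{N}}(\A)}\phi_s(\ol{n}g)\,d\ol{n},\]
which lies in $\Ind_{\ol{\mc{P}}(\A)}^{\mc{G}(\A)}(\pi,-s)$. When $\mc{P}$ and $\ol{\mc{P}}$ are conjugate, the constant term is the sum of the two.
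\end{enumerate}

By (E.1), $R:I(s_0)\to\mc{L}$ is a surjective $(\mf{g},K)$-homomorphism. Each element of $J_E$ acts on $I(s)$ by a polynomial in $s$ vanishing at $s_0$. So the residues, and the regular values at $s_0$, belong to $\mc{A}_E$.

The term $\phi_s$ in (E.2) is entire and contributes nothing to residues. Hence the constant term $F\mapsto F_{\ol{\mc{N}}}$ is a $(\mf{g},K)$-homomorphism
\begin{equation}
\label{eqnembedding}
\mc{L}\hookrightarrow\Ind_{\ol{\mc{P}}(\A)}^{\mc{G}(\A)}(\pi,-s_0).
\end{equation}
It is injective, because a form in its kernel is both cuspidal and orthogonal to cusp forms.

\subsection{The main theorem}

We now prove Theorem \ref{thmmain}.

\subsubsection*{Proof of (a)}

The surjection $R$ and the embedding \eqref{eqnembedding} show that Corollary \ref{corquotient} applies to $\mc{L}$. As a $(\mf{g},K)$-module, $\mc{L}$ is a direct sum of copies of $\mc{L}_\infty$, so the corollary applies to $\mc{L}_\infty$ too. The common dimension $m$ of $H^{d-1}(\mc{L}_\infty)$ and $H^{d+1}(\mc{L}_\infty)$ is finite because $\mc{L}_\infty$ is admissible, and it is positive by (ii).\qed

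\subsubsection*{Proof of (b)}

Write $\mc{M}(\A)=\mc{M}(\A)^1\times A$ and $X=\mc{M}(\Q)\backslash\mc{M}(\A)^1$. For $F\in\mc{A}_E$ and $g\in\mc{G}(\A)$, let $F^g$ be the function $x\mapsto F_{\ol{\mc{N}}}(xg)$ on $X$. It has moderate growth, so it can be integrated against the smooth vectors of $\pi$, which are rapidly decreasing. Put
\[\mc{A}'=\{F\in\mc{A}_E\mid F^g\perp\pi\textrm{ for all }g\in\mc{G}(\A)\}.\]
Translating and differentiating in $g$ shows that $\mc{A}'$ is a $(\mf{g},K)$-submodule. For $F\in\mc{L}$, the functions $F^g$ lie in $\pi$ and determine $F$, by \eqref{eqnembedding}. Hence $\mc{L}\cap\mc{A}'=0$.

We claim that every $\eta\in C^{d-2}(\mc{A}_E)$ takes its values in $\mc{A}'$. Put $Y=\ext^{d-2}(\mf{g}/\mf{k})\otimes E$, and let $\Omega$ be the set of $g$ such that $\eta(y)^g\perp\pi$ for all $y\in Y$. By Theorem \ref{thmcomplex} (a) and \eqref{eqnfrob}, $Y$ and $\pi$ have no $K_M$-type in common. If $g\in A\,\mc{G}(\A_f)$, then $g$ commutes with $K_M$, so $y\mapsto\eta(y)^g$ is $K_M$-equivariant. Functions of different $K_M$-types are orthogonal, and therefore $g\in\Omega$. Moreover, $\Omega$ is stable on the right under $K$, because $\eta$ is equivariant. It is stable on the left under $\ol{N}M_0$, because $\pi$ is invariant under translation by $M_0$. Since $G=\ol{N}M_0AK$, we get $\Omega=\mc{G}(\A)$, as claimed.

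So if $\omega\in C^{d-1}(\mc{L})$ equals $D\eta$ for some $\eta\in C^{d-2}(\mc{A}_E)$, then $\omega$ takes its values in $\mc{L}\cap\mc{A}'=0$.\qed

\subsubsection*{Proof of (c)}

Let $\omega\in C^{d+1}(\mc{L})$. Since $R$ is surjective, Theorem \ref{thmcomplex} (c) lets us write $\omega=R\eps c$ for some $d$-cochain $c$ of $I(s)$. In the proof of (a) we saw that $C^d(\mc{L})=0$. Thus $Rc=0$, and $\mc{E}(s)c$ is regular at $s_0$, with value $\mc{E}(s_0)c\in C^d(\mc{A}_E)$. For $s\ne s_0$ near $s_0$, Theorem \ref{thmcomplex} (b) gives
\[D\bigl(\mc{E}(s)c\bigr)=\mc{E}(s)D_sc=(s-s_0)\,\mc{E}(s)\eps c.\]
Letting $s\to s_0$, we obtain $D\bigl(\mc{E}(s_0)c\bigr)=R\eps c=\omega$.\qed

\end{document}
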